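# Integer projections with multiplicity: a faster Barvinok–Woods algorithm via parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Woods showed that, in fixed dimension, the generating function of a projection of the integer points of a polytope can be computed in polynomial time. Nguyen and Pak extended this to unbounded polyhedra. We strengthen their theorem in two ways. We compute the generating function of the points with at least $h$ preimages in time polynomial in $h$, where previously $h$ had to be fixed. When $k$ variables are eliminated, we lower the degree of the running time from factorial in $k$ to $O(k^2 2^k)$. The base $2$ is optimal under the Satisfiability Hypothesis. We also answer a question of Aliev, De Loera and Louveaux: for a fixed number of coins, the $h$-Frobenius number is computable in polynomial time if $h$ is written in unary, and computing it is NP-hard if $h$ is written in binary.

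## 1. Introduction

Let $Q\subseteq\mathbb R^m$ be a rational polyhedron given by inequalities. Let $T$ be an integer matrix with $m$ columns and rank $n\ge1$, and put $k=m-n$. For an integer $h\ge1$ define
$$\mu(y)=\#\{x\in Q\cap\mathbb Z^m: Tx=y\}\in\mathbb N\cup\{\infty\},\qquad g_h(t)=\sum_{y:\ \mu(y)\ge h}t^y .$$
Thus $g_1$ is the generating function of $T(Q\cap \mathbb Z^m)$. If $T(Q)$ contains no line, then $g_h$ converges on the nonempty open set
$$\Omega=\Big\{t:\ \sum_i v_i\log|t_i|<0\ \text{ for every nonzero } v \text{ in the recession cone of } T(Q)\Big\}.$$
A *short form* of $g_h$ is an expression
$$\sum_i\frac{c_i\,t^{a_i}}{(1-t^{b_{i1}})\cdots(1-t^{b_{is_i}})}$$
that equals $g_h$ as a meromorphic function on $\Omega$. Here $c_i\in\mathbb Q$, and $a_i$ and $b_{ij}\neq0$ are integer vectors.

Throughout, $L\geq 2$ is the binary length of the input, including $h$. All constants in $O(\cdot)$ are absolute.

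### 1.1 Previous results

**Projections.** For $k=0$, Barvinok's algorithm [B94, BP] computes a short form in time $L^{O(n\log 2n)}$. For fixed $m$, Barvinok and Woods [BW] compute a short form of $g_1$ in polynomial time when $Q$ is bounded. Nguyen and Pak [NP1, Theorem 1.1] do so for unbounded $Q$ with $T(Q)$ in the nonnegative orthant.

These papers do not state the degree of the polynomial. The Barvinok–Woods algorithm eliminates one variable at a time, and each step multiplies the working dimension by a flatness constant. The flatness constant in dimension $j$ is at least $j$, so this analysis gives a degree of $2^{\Omega(k\log k)}$. The same product of $k$ flatness constants appears in the best bounds we know for the decision version, parametric integer programming; see [K92] and [ES, Theorem 4.1]. For the unbounded case, [NP1] also uses a decomposition into $\eta^{O(m!)}$ pieces, where $\eta$ is the number of facets.

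**Multiplicities.** For $Q=\mathbb R^m_{\ge0}$ and *fixed* $m$ and $h$, Aliev, De Loera and Louveaux [ADL] compute the restriction of $g_h$ to a box in polynomial time. Nguyen and Pak [NP1, §6] remove the box. This approach uses $h$ copies of the variables, so the degree grows with $h$. For general $Q$ and $h$ in binary, the problem is NP-hard in fixed dimension [EH, NP2].

**Frobenius numbers.** For a vector of *coins* $a\in\mathbb Z_{>0}^p$, put $\nu_a(s)=\#\{x\in\mathbb N^p:a\cdot x=s\}$. If $p\ge 2$ and $\gcd(a)=1$, the *$h$-Frobenius number* is
$$F_h(a)=\max\{s\in\mathbb Z:\nu_a(s)<h\}.$$
It is computable in polynomial time for fixed $p$ and $h$ ([K92] for $h=1$, [ADL] in general). For unbounded $p$, computing $F_1$ is NP-hard [RA], and its decision version is $\Sigma_2^P$-complete [Ma, Ro]. The complexity for fixed $p$, with $h$ part of the input, was posed as an open problem in [ADL, §1] and again in [NP2, §1.2].

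### 1.2 New results

Put $N=n+k2^k$.

**Theorem 1.** *Given $Q$, $T$ and $h$ such that $T(Q)$ contains no line, a short form of $g_h$ can be computed deterministically in time*
$$h^{O(N)}\,(NL)^{O(N\log 2N)}.\tag{1}$$
*Each denominator has at most $N$ factors.*

For fixed $m$, this is polynomial in $h$ and $L$. Its degree in $L$ is $O(k^22^k+n\log 2n)$, independently of $h$. The case $h=1$ contains the main theorems of [BW] and [NP1], with a smaller degree. By [EH, NP2], the dependence on $h$ cannot be made polynomial in $\log h$ unless $\mathrm P=\mathrm{NP}$.

Theorem 1 follows from a decomposition of any projection into injective ones.

**Theorem 2.** *Let $Q\subseteq\mathbb R^n\times\mathbb R^k$ be any rational polyhedron, and let $T=\pi$, where $\pi$ denotes projection to the first $n$ coordinates. In time (1), one can compute integers $c_j$ and rational polyhedra $P_j\subseteq\mathbb R^{D_j}$ with the following properties.*

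1. *$D_j\le N$, and $P_j$ has description length $(NL)^{O(1)}$.*
2. *$\pi(P_j)\subseteq\pi(Q)$, and $\pi$ is injective on $P_j\cap\mathbb Z^{D_j}$.*
3. *For every $y\in\mathbb Z^n$,*
$$\mathbf 1[\mu(y)\ge h]=\sum_j c_j\,\mathbf 1\big[y\in\pi(P_j\cap\mathbb Z^{D_j})\big].$$

For $n=h=1$, the bound (1) is at most $L^{O(k^32^k)}$. The next theorem shows, conditionally, that the base $2$ cannot be lowered.

The problem *$r$-SUM* asks, given finite nonempty sets $S_0,\dots,S_{r-1}\subset\mathbb N$ and a target $\tau$, whether $\tau\in S_0+\dots+S_{r-1}$. The *Satisfiability Hypothesis* of Stearns and Hunt [SH] says that there is no $\varepsilon>0$ for which CNF-SAT instances of length $\ell$ can be decided in time $O(2^{\ell^{1-\varepsilon}})$. We do not use the stronger Exponential Time Hypothesis, whose refutation has been announced; see [Mo] for the status of both.

**Theorem 3.** *The problem $r$-SUM reduces in polynomial time to computing a short form of $g_1$, with $Q$ bounded, $n=1$ and $k=\lceil\log_2r\rceil+5$. Consequently, this special case has*

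1. *no algorithm with running time $L^{O(2^{(1-\varepsilon)k})}$ for any $\varepsilon>0$, unless the Satisfiability Hypothesis fails;*
2. *no algorithm with running time $f(k)L^{O(1)}$ for computable $f$, unless $\mathrm{FPT}=\mathrm W[1]$.*

**Theorem 4.**

1. *For fixed $p$, the number $F_h(a)$ can be computed in time $(hL)^{O(p^22^p)}$.*
2. *There is a constant $p_0$ such that computing $F_h(a)$, with $p\le p_0$ and $h$ in binary, is NP-hard.*
3. *Deciding whether $F_1(a)$ is at least a given number is W[1]-hard with parameter $p$.*

### 1.3 Method and credits

We do not try to choose a single point in each fiber. Instead we construct a test set of polynomial size that leaves at most one local minimum in each residue class modulo $2$. Inclusion–exclusion over the $2^k$ classes then removes the overcount. There is no recursion on the dimension.

Several ingredients are classical. Grouping lattice points by the dyadic size of linear forms comes from the bounds on vertices of integer hulls [HL, CHKM]. The midpoint argument is that of Doignon, Bell and Scarf [Do, Be, Sc]. Sign-compatible test sets go back to Graver [Gr].

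For the lower bounds we adapt two ideas of Nguyen and Pak: storing data in a continued fraction [NP3], and encoding a union with logarithmically many extra variables [NP4]. Section 7 uses doubled coins together with large odd coins, as in [RA], and coins of nearly equal size, as in [Ma, Ro].

## 2. Preliminaries

We use two standard algorithms.

**Integer programming** [K87]. Given a rational polyhedron in $\mathbb R^D$ of description length $\ell$, one can find an integer point in it, or determine that there is none, in time $D^{O(D)}\ell^{O(1)}$.

**Barvinok's theorem** ([B94], [BP, Theorem 4.4], [B08]; the explicit exponent is also recorded in [PP]). Let $P\subseteq\mathbb R^D$ be a rational polyhedron without lines, of description length $\ell$. The series $\sum_{v\in P\cap\mathbb Z^D}x^v$ converges absolutely and locally uniformly on the set of $x$ such that $\sum v_i\log|x_i|<0$ for all nonzero $v$ in the recession cone of $P$. A short form of the series, with at most $D$ factors per denominator, can be computed in time $\ell^{O(D\log 2D)}$.

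### Cells

Suppose we are given $p$ affine forms on $\mathbb R^D$ with integer coefficients. For each form, suppose we are given a partition of $\mathbb Z$ into at most $q$ intervals. A *cell* is the polyhedron obtained by choosing one interval for each form and requiring the form to lie in the convex hull of that interval. Every integer point lies in exactly one cell.

**Lemma 5.** *There are at most $(pq)^D$ nonempty cells. They can be listed by solving at most $(pq)^{D+1}$ linear programs, each with at most $2p$ inequalities.*

*Proof.* Separate consecutive intervals by half-integers. This gives at most $p(q-1)$ hyperplanes, which cut $\mathbb R^D$ into at most $(pq)^D$ open regions. Distinct nonempty cells lie in distinct regions. To list the cells, add the forms one at a time and discard the empty cells at each stage. ∎

### Normalization

Using the Hermite normal form [KB], compute a unimodular matrix $U$ with $TU=(T'\ \ 0)$, where $T'$ has $n$ independent columns. In the coordinates $x=U(y,z)$ we have $Tx=T'y$. Since $T'$ is injective, the substitution $t^y\mapsto t^{T'y}$ takes short forms to short forms. We may therefore assume that $T(y,z)=y$ and
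$$Q=\{(y,z)\in\mathbb R^n\times\mathbb R^k:\sigma(y,z)\ge0\},\qquad \sigma(y,z)=Az+Cy+b\in\mathbb R^d,$$
with integer data of length $L^{O(1)}$.

If $k=0$, Theorem 2 is trivial: take $Q$ itself when $h=1$, and the empty sum otherwise. So assume $k\ge1$ through Section 4.

We may also assume that $\operatorname{rank}A=k$. Otherwise every nonempty integer fiber is infinite. In that case, choose a set $J$ of coordinates such that the coordinate projection $\ker A\to\mathbb R^J$ is bijective, and add the inequalities $z_j\ge0$ for $j\in J$. Some integer vector in $\ker A$ is positive in all these coordinates. Hence nonempty integer fibers remain infinite, and $\mu$ is unchanged.

Write $X_y=\{z\in\mathbb Z^k:\sigma(y,z)\ge0\}$, so that $\mu(y)=|X_y|$.

### Two orders

Call $v\in\mathbb Z^k$ *positive* if $v\ne0$ and the first nonzero entry of $Av$ is positive. Write $z\prec z'$ if $z'-z$ is positive. The map $z\mapsto\sigma(y,z)$ embeds $(X_y,\prec)$ in $\mathbb N^d$ with the lexicographic order. Hence every $X_y$ is well-ordered.

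Write $g\sqsubseteq v$ if, for every $i$, the number $(Ag)_i$ lies between $0$ and $(Av)_i$ inclusive. This relation is transitive. For integer vectors $g$ and $v$,
$$z\in X_y,\quad z-v\in X_y,\quad g\sqsubseteq v\qquad\Longrightarrow\qquad z-g\in X_y. \tag{2}$$
Indeed, $\sigma_i(y,z-g)$ lies between $\sigma_i(y,z)$ and $\sigma_i(y,z-v)$.

## 3. A small test set

The factor $2$ in the next lemma is what permits a set of polynomial size.

**Lemma 6.** *In time $hL^{O(k)}$ one can compute a set $G$ of at most $hL^{O(k)}$ positive vectors, each of binary length $L^{O(1)}$, with the following property. For every positive $v\in\mathbb Z^k\setminus G$, there are $h$ distinct vectors $g\in G$ with $g\sqsubseteq 2v$.*

*Proof.* Let $\alpha=\max|A_{ij}|$, $\Delta=k!\,\alpha^k$ and $R=kh\Delta$.

**Construction.** The *type* of $v\in\mathbb Z^k$ records, for each $i$, which of the sets
$$\{0\},\qquad \pm[2^j,2^{j+1}-1]\quad(j\ge0)$$
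contains $(Av)_i$. Whether $v$ is positive depends only on its type. If $g$ and $v$ have the same type, then $g\sqsubseteq2v$.

For each positive type, consider the integer vectors of that type in the box $[-R,R]^k$. If there are at most $h$ of them, put them all in $G$. Otherwise put any $h$ of them in $G$.

In the box we have $|(Av)_i|\le k\alpha R$, so only $L^{O(1)}$ intervals are relevant for each $i$. By Lemma 5 there are $L^{O(k)}$ types to consider. For each type, we find up to $h$ vectors by repeatedly bisecting the box, using $hL^{O(1)}$ integer feasibility tests. Since $k\le L$, the stated bounds follow.

**Vectors in the box.** Let $v\notin G$ be positive and in the box. Then $G$ contains $h$ vectors of the same type as $v$, as required.

**Vectors outside the box.** Let $v$ be positive with $\|v\|_\infty>R$. Consider the cone of all $u\in\mathbb R^k$ such that each $(Au)_i$ is zero or has the same sign as $(Av)_i$. It is pointed, because $\operatorname{rank}A=k$. By Cramer's rule, its extreme rays are spanned by integer vectors of sup norm at most $\Delta$. By Carathéodory's theorem,
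$$v=\lambda_1u_1+\dots+\lambda_lu_l,\qquad l\le k,\quad\lambda_j>0,$$
for such vectors $u_j$. Since $\|v\|_\infty>kh\Delta$, we may assume that $\lambda_1>h$.

Choose $\theta_j\in(0,1]$ with $\lambda_j-\theta_j\in\mathbb N$, and put
$$v_i=iu_1+\sum_j\theta_ju_j\qquad(0\le i<h).$$
These are $h$ distinct integer vectors. They lie in the box, since $(h-1+k)\Delta\le R$. The coefficient of $u_j$ in $v_i$ belongs to $(0,\lambda_j]$, and no two of the vectors $Au_j$ have opposite signs in any coordinate. Hence $Av_i$ has the same sign pattern as $Av$, so $v_i$ is positive, and $v_i\sqsubseteq v\sqsubseteq 2v$.

If every $v_i$ belongs to $G$, we are done. If some $v_i\notin G$, the previous case gives $h$ distinct vectors $g\in G$ with $g\sqsubseteq2v_i\sqsubseteq2v$. ∎

## 4. Anchors and the proof of Theorem 2

A *parity class* is a coset of $2\mathbb Z^k$ in $\mathbb Z^k$. Call $z\in X_y$ an *anchor* if

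* **(A1)** $z-2g\notin X_y$ for all $g\in G$, and
* **(A2)** $z-g\in X_y$ for fewer than $h$ vectors $g\in G$.

The *weight* of an anchor $z$ is
$$w(y,z)=1+\#\{g\in G:z+2g\in X_y\}.$$
Let $W(y)$ be the sum of the weights of the anchors of $X_y$.

**Lemma 7.** *Each parity class contains at most one anchor of $X_y$, and*
$$\min(h,\mu(y))\le W(y)\le\mu(y).$$
*In particular, $\mu(y)\ge h$ if and only if $W(y)\ge h$.*

*Proof.* We first show that an anchor $z$ is the least point of $X_y$ in its parity class. Otherwise $z-2v\in X_y$ for some positive $v$. By (A1), $v\notin G$. Lemma 6 and (2) then give $h$ vectors $g\in G$ with $z-g\in X_y$, contrary to (A2). This proves the first assertion.

The weight of an anchor counts distinct points of $X_y$ in its own parity class. Hence $W(y)\le\mu(y)$.

Since $X_y$ is well-ordered, exactly $\min(h,\mu(y))$ of its points have fewer than $h$ predecessors in $X_y$. Let $x$ be such a point. We show that $W(y)$ counts it.

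Let $z$ be the least point of $X_y$ in the parity class of $x$. It satisfies (A1) by minimality. It satisfies (A2) because $z\preceq x$ has fewer than $h$ predecessors. So $z$ is an anchor.

If $x=z$, then $x$ is counted. Otherwise $x=z+2v$ with $v$ positive. If $v\notin G$, then Lemma 6 and (2), applied to $x$ and $x-2v$, give $h$ predecessors $x-g$ of $x$, which is impossible. Hence $v\in G$, and $w(y,z)$ counts $x$. ∎

*Proof of Theorem 2.* For a nonempty set $I\subseteq\{0,1\}^k$, introduce variables $y\in\mathbb R^n$ and $u_e\in\mathbb R^k$ for $e\in I$. There are $D=n+k|I|\le N$ variables. Put $z_e=e+2u_e$.

**The polyhedra.** Let
$$\Gamma=\{0\}\cup\{-g,\ 2g,\ -2g: g\in G\}.$$
For each $i\le d$, partition $\mathbb Z$ into the maximal intervals of values $s$ on which each of the statements
$$s+(A\gamma)_i\ge0\qquad(\gamma\in\Gamma)$$
has constant truth value. There are at most $3|G|+2$ intervals. Form the cells of the $d|I|$ affine forms $\sigma_i(y,z_e)$ with respect to these partitions.

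At an integer point, $z_e+\gamma\in X_y$ if and only if $\sigma_i(y,z_e)+(A\gamma)_i\ge0$ for all $i$. So the cell determines whether each $z_e$ is an anchor of $X_y$, and it determines the weight $w_e$ of each such anchor.

Keep the cells that contain an integer point and on which every $z_e$, $e\in I$, is an anchor. The kept cells, over all $I$, are the polyhedra $P_j$. Each is given by at most $2d|I|$ inequalities with coefficients of length $L^{O(1)}$. This proves property 1.

Since $0\in\Gamma$, the intervals defining a kept cell lie in $[0,\infty)$. Hence $(y,z_e)\in Q$ at every real point of the cell, so $\pi(P_j)\subseteq\pi(Q)$. At an integer point of the cell, $y$ determines each $z_e$, by Lemma 7. This proves property 2.

**The coefficients.** To a kept cell with index set $I$ and weights $(w_e)_{e\in I}$, assign
$$c=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\ \mathbf 1\Big[\sum_{e\in J}w_e\ge h\Big].\tag{3}$$
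For $h=1$ this is just $(-1)^{|I|+1}$.

Fix $y\in\mathbb Z^n$, and let $I_y$ be the set of parity classes containing an anchor of $X_y$. If $\varnothing\ne I\subseteq I_y$, exactly one kept cell with index set $I$ has an integer point over $y$, and its weights are those of the anchors of $X_y$. If $I\not\subseteq I_y$, there is no such cell.

Expression (3) vanishes for $I=\varnothing$. So the sum in property 3 is the sum of (3) over all $I\subseteq I_y$. By Möbius inversion, it equals
$$\mathbf 1\Big[\sum_{e\in I_y}w_e\ge h\Big]=\mathbf 1[W(y)\ge h].$$
Lemma 7 now gives property 3.

**Running time.** There are fewer than $2^N$ sets $I$. By Lemma 5, each requires at most
$$\big(d\,2^k(3|G|+2)\big)^{N+1}\le h^{N+1}L^{O(kN)}$$
linear programs, and gives at most that many cells. Each cell needs one integer feasibility test in dimension at most $N$, a pass through $\Gamma$, and the evaluation of (3), which has at most $2^N$ terms. Since $k\le\log_2N$, the total is within (1). ∎

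## 5. Proof of Theorem 1

By the normalization and Theorem 2, it suffices to compute a short form of the generating function of $\pi(P\cap\mathbb Z^D)$ for each $P=P_j$ that contains an integer point. We use the specialization method of [BW, §2], and give the details needed for convergence and for the bounds.

**Convergence.** Let $K$ be the recession cone of $P$. If $K\cap\ker\pi\ne\{0\}$, this rational cone contains a nonzero integer vector. Adding that vector to an integer point of $P$ contradicts injectivity. Since $\pi(P)\subseteq\pi(Q)$, it follows that $\pi$ maps $K\setminus\{0\}$ to nonzero vectors of the recession cone of $\pi(Q)$.

That cone is pointed, so $P$ contains no line. Moreover, the series
$$S(t,x)=\sum_{(y,u)\in P\cap\mathbb Z^D}t^yx^u$$
is holomorphic near $(t,\mathbf 1)$ for every $t\in\Omega$. By injectivity, $S(t,\mathbf 1)$ is the generating function we want.

**Specialization.** Barvinok's theorem gives a short form of $S(t,x)$ in time $(NL)^{O(N\log 2N)}$.

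Choose an integer vector $\xi$ such that $\xi\cdot u\ne0$ for every denominator factor of the form $1-x^u$. If there are $M$ such factors, some vector $\xi=(1,j,j^2,\dots)$ with $1\le j\le DM+1$ works, because each factor excludes fewer than $D$ values of $j$.

Substitute $x_i=e^{\tau\xi_i}$. For generic $t\in\Omega$, the value $S(t,\mathbf 1)$ is the sum of the constant terms, in $\tau$, of the summands. Each summand has the form
$$\frac{c\,t^ae^{\alpha\tau}}{\prod_{i=1}^{p}(1-e^{\gamma_i\tau})\ \prod_{j=1}^{q}(1-t^{b_j}e^{\beta_j\tau})},\qquad \gamma_i\ne0,\quad b_j\ne0,\quad p+q\le D.$$
The first product contributes a pole of order $p$. Expand the other factors by
$$\frac1{1-t^be^{\beta\tau}}=\sum_{r\ge0}\frac{t^{rb}\,(e^{\beta\tau}-1)^r}{(1-t^b)^{r+1}}.$$
Only tuples $(r_1,\dots,r_q)$ with $\sum r_j\le p$ contribute to the constant term. There are $\binom{p+q}{p}\le2^N$ such tuples. Each contributes a rational multiple of
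$$\frac{t^{a+\sum r_jb_j}}{\prod_j(1-t^{b_j})^{r_j+1}},$$
whose denominator has at most $p+q\le N$ factors. The rational coefficient is computed in polynomial time by arithmetic on power series truncated at order $p$.

Thus each $P_j$ takes time $(NL)^{O(N\log 2N)}$. Summing the results with the coefficients $c_j$ gives a short form of $g_h$ in time (1). ∎

We shall also use the following fact. If a univariate short form represents a polynomial, then its value at $t=1$ can be computed in time polynomial in the length of the form, with an absolute exponent. To do so, substitute $t=e^\tau$ and add the constant terms of the summands.

## 6. Proof of Theorem 3

Given integers $0\le a<M$, let $\rho(u)\in\{0,\dots,M-1\}$ be the residue of $au$ modulo $M$. Call an integer $u\ge1$ a *record* of $(a,M)$ if $\rho(u')>\rho(u)$ for all $1\le u'<u$.

**Lemma 8.** *Let $H\ge2$ be a power of two, and let $s_1=0,s_2,\dots,s_\ell$ be integers. In polynomial time one can compute a pair $(a,M)$ and integers $q_1<\dots<q_\ell$ such that the $q_j$ are exactly the records of $(a,M)$, and $q_j\equiv2s_j+1\pmod H$.*

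*Proof.* Put $q_0=0$ and $q_1=1$. For $1\le j<\ell$, put $q_{j+1}=c_jq_j-q_{j-1}$, choosing $c_j\in[2,H+1]$ so that $q_{j+1}\equiv2s_{j+1}+1\pmod H$. This is possible because $q_j$ is odd.

Next put $f_\ell=0$, $f_{\ell-1}=1$ and $f_{j-1}=c_jf_j-f_{j+1}$. Since $c_j\ge2$, the $q_j$ increase strictly and the $f_j$ decrease strictly. All these numbers are at most $(H+1)^\ell$. Take $M=f_0$ and $a=f_1$.

The vectors $e_j=(q_j,f_j)$ satisfy $e_{j+1}=c_je_j-e_{j-1}$. So each consecutive pair is a basis of the lattice
$$\Lambda=\mathbb Ze_0+\mathbb Ze_1=\{(u,v)\in\mathbb Z^2:v\equiv au \pmod M\}.$$
In particular, $\rho(q_j)=f_j$ for $j\ge1$.

The cones spanned by consecutive pairs cover the nonnegative quadrant, because $e_0$ and $e_\ell$ lie on its two axes. Hence every point of $\Lambda\cap\mathbb N^2$ is a nonnegative integer combination of the $e_j$. Applying this to $(u,\rho(u))$ gives:
$$\text{for every }u\ge1\text{ there is }j\ge1\text{ with }q_j\le u\text{ and }f_j\le\rho(u).\tag{4}$$
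If $u$ is not one of the $q_j$, then (4) shows that it is not a record. If $u=q_i$ and $1\le u'<u$, then (4), applied to $u'$, gives $j<i$ with $\rho(u')\ge f_j>f_i=\rho(u)$. So $q_i$ is a record. ∎

**Proposition 9.** *From an instance of $r$-SUM, one can compute in polynomial time an integer $Y\ge0$ and a polytope $Q\subseteq[0,Y]\times\mathbb R^k$, with $k=\lceil\log_2r\rceil+5$ and $O(r)$ inequalities, such that the instance is solvable if and only if $\mu(y)=0$ for some $y\in\{0,\dots,Y\}$.*

*Proof.* By adding sets $\{0\}$, we may assume that $r=2^\kappa$. By subtracting minima, we may assume that every $S_i$ contains $0$. If the target becomes negative, replace the instance by a trivial unsolvable one with $\tau=1$.

Let $H\ge 2$ be a power of two, of polynomial length, with $H>2\tau+2\sum_i\max S_i$. Apply Lemma 8 to each $S_i$, obtaining $(a_i,M_i)$. Let $B=1+Hq^*$, where $q^*$ is the largest of all the records. Put $Y=\lfloor(B^r-1-2\tau)/H\rfloor$. For $0\le y\le Y$, write in base $B$
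$$2\tau+Hy=\sum_{i=0}^{r-1}(u_i-1)B^i,\qquad 1\le u_i\le B.$$
Since $B\equiv1\pmod H$, the tuples $(u_i)$ that arise are exactly those with $\sum(u_i-1)\equiv2\tau\pmod H$. By Lemma 8 and the choice of $H$, the instance is solvable if and only if, for some $y$, every $u_i$ is a record of $(a_i,M_i)$.

The number $u_i$ fails to be a record exactly when the following system $\Sigma_i$ has an integer solution $(x,u,u',v,v')$:
$$\begin{gathered}
0\le 2\tau+Hy-xB^{i+1}-(u-1)B^i\le B^i-1,\qquad 1\le u\le B,\\
1\le u'\le u-1,\qquad 0\le a_iu'-M_iv'\le a_iu-M_iv\le M_i-1.
\end{gathered}$$
Indeed, the first line forces $u=u_i$, and the second says that $\rho(u')\le\rho(u)$ for some $1\le u'<u$. Every integer solution lies in $[0,B^r]^5$.

Introduce variables $e\in[0,1]^\kappa$. Let $\delta_i(e)$ be the affine function that equals, on $\{0,1\}^\kappa$, the Hamming distance from $e$ to the binary expansion of $i$. Define $Q$ inside the box $[0,Y]\times[0,B^r]^5\times[0,1]^\kappa$ by imposing
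$$\phi+K\delta_i(e)\ge0$$
for every $i$ and every inequality $\phi\ge0$ of $\Sigma_i$. Here $K$ is an integer of polynomial length that bounds all the $|\phi|$ on the box.

An integer vector $e$ enforces exactly one system $\Sigma_i$ and makes the others vacuous. So $\mu(y)>0$ if and only if some $u_i$ is not a record. ∎

*Proof of Theorem 3.* For the polytope of Proposition 9, the instance is solvable if and only if $g_1(1)\le Y$. This can be tested in polynomial time from a short form, which proves the reduction.

For part 1, take a CNF formula of length $\ell$ with no empty clause. Use numbers in base $2\ell+1$, with one digit per clause.

* Each variable gives a set with one number for each truth value. Its digits count the literals that this value satisfies in each clause.
* Each clause with $w$ literals gives the set of numbers having one of $0,\dots,w-1$ in its digit and zeros elsewhere. The target has $w$ in that digit.

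There are no carries, so this is an equivalent instance of $r$-SUM with $r=O(\ell)$. Hence $2^k=O(\ell)$ and $L=\ell^{O(1)}$. We may assume $\varepsilon<1$. The supposed algorithm would then decide satisfiability in time $2^{O(\ell^{1-\varepsilon}\log\ell)}$, contradicting the hypothesis.

For part 2, we use the known W[1]-hardness of $r$-SUM with parameter $r$ (compare [ALW]). For completeness, here is a reduction from Multicolored Clique, which is W[1]-hard [FHRV]. Number the vertices $1,\dots,\ell$. Use base $2\ell+1$, with a digit for each ordered pair $(i,j)$ of distinct colors.

* A vertex $v$ of color $i$ gives the number with $v$ in every digit $(i,j)$.
* An edge $vw$ with colors $i,j$ gives the number with $\ell-v$ in digit $(i,j)$ and $\ell-w$ in digit $(j,i)$.

All other digits are zero. Form one set for each color and one for each pair of colors. The number with all digits equal to $\ell$ lies in the sumset exactly when there is a multicolored clique. ∎

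## 7. Proof of Theorem 4

### The algorithm

Let $a_*=\max a_i$. By Schur's bound (see [Ro]), every integer $s\ge a_*^2$ is representable. The number $(h-1)a_1a_2$ has at least $h$ representations by the first two coins. Hence $F_h(a)<ha_*^2$.

For $0\le s\le ha_*^2$, apply Theorem 1 with
$$Q=\{x\in\mathbb R^p_{\ge0}:s\le a\cdot x\le ha_*^2\},\qquad Tx=a\cdot x.$$
Then $F_h(a)\ge s$ if and only if $g_h(1)<ha_*^2-s+1$. Binary search on $s$ finds $F_h(a)$. Here $n=1$ and $k=p-1$, so part 1 follows.

### Two reductions

The first reduction is a standard aggregation of equations.

**Lemma 10.** *Let $Q\subseteq[0,Y]\times\mathbb R^k$ be a polytope given by $d$ integer inequalities, and let $T(y,z)=y$. In polynomial time one can compute $a\in\mathbb Z_{>0}^{k+d+2}$ and $\alpha\ge1$ such that $\nu_a(\alpha+y)=\mu(y)$ for all $y\in\{0,\dots,Y\}$.*

*Proof.* After an integer translation in $z$, we may assume that $z\ge0$ on $Q$. Write the inequalities as $\sigma_i\ge0$. Choose an integer $U\ge1$ that bounds $y+\sum z_j+\sum\sigma_i(y,z)$ on $Q$. Then $\mu(y)$ is the number of solutions $x=(x_0,z,s,s')\in\mathbb N^{1+k+d+1}$ of
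$$x_0=y,\qquad s_i=\sigma_i(x_0,z)\quad(1\le i\le d),\qquad \mathbf 1\cdot x=U.$$

Add multiples of the last equation to the $d$ middle equations, so that all coefficients and right-hand sides become nonnegative. Write the resulting system as $C_j\cdot x=\gamma_j$ for $0\le j\le d+1$, where $\gamma_0=y$, $C_{d+1}=\mathbf 1$ and $\gamma_{d+1}=U$.

Choose an integer $B$ greater than $Y$, than $\gamma_1,\dots,\gamma_d$, and than $U$ times every coefficient. Put
$$a=\sum_{j=0}^{d+1}B^jC_j,\qquad \alpha=\sum_{j=1}^{d+1}B^j\gamma_j.$$
Every solution of the system satisfies $a\cdot x=\alpha+y$.

Conversely, suppose that $x\in\mathbb N^{k+d+2}$ satisfies $a\cdot x=\alpha+y$. Every entry of $a$ is at least $B^{d+1}$, and $\alpha+y<(U+1)B^{d+1}$. Hence $\mathbf 1\cdot x\le U$, so $C_j\cdot x<B$ for every $j$. Comparing digits in base $B$ recovers the system. ∎

The second reduction turns a question about any interval into a question about the Frobenius number. It preserves multiplicities and adds only nine coins.

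**Lemma 11.** *Given $a\in\mathbb Z_{>0}^p$, integers $1\le\alpha\le\beta$, and $h\ge1$, all in binary, one can compute in polynomial time an integer $K$ and a vector $c\in\mathbb Z_{>0}^{p+9}$ with $\gcd(c)=1$ such that*
$$F_h(c)\ge K\iff\nu_a(s)<h\ \text{ for some integer }s\in[\alpha,\beta].$$

*Proof.* Put $a_0=0$, $a_*=\max a_i$, and
$$\lambda=\beta a_*+1,\quad R=\beta(\lambda+1)+a_*+2,\quad J=R+4h,\quad W=JR,\quad E=JW.$$
The *basic coins* are the numbers $W+e$, where the *offset* $e$ runs through
$$0,\quad 1,\quad R-1,\quad R,\quad \lambda+a_0,\ \dots,\ \lambda+a_p.$$
All offsets lie in $[0,R]$. Let $b$ consist of these $p+5$ coins and the two *double coins* $2W$ and $2(W+R)$. In any representation, a double coin can be split into two basic coins. A sum of $j$ basic coins lies in $[jW,\,j(W+R)]$.

**Claim 1.** *$\nu_b(s)=0$ for $E-R<s<E$.*

This holds because $(J-1)(W+R)=E-R$ and $JW=E$.

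**Claim 2.** *$\nu_b(s)\ge h$ for $s\ge E$.*

Write $s=jW+qR+r$ with $j\ge J$, $0\le q<J$ and $0\le r<R$. We choose $j$ basic coins as follows.

* If $q+r\le j$, take $q$ offsets $R$ and $r$ offsets $1$.
* Otherwise take $R-r$ offsets $R-1$ and $q+1-(R-r)$ offsets $R$. The latter number is positive, because $q+r>j\ge R$. This uses $q+1\le j$ coins.

In both cases, give the remaining coins offset $0$. The sum is $s$, and at most $R$ of the offsets are $1$ or $R-1$. Since $j-R\ge4h$, one of the coins $W$ and $W+R$ is used at least $2h$ times. Replacing $0,1,\dots,h-1$ pairs of that coin by double coins gives $h$ representations.

**Claim 3.** *$\nu_b(\beta(W+\lambda)+s)=\nu_a(s)$ for $1\le s\le\beta$.*

Take a representation and split its double coins. We have $(\beta-1)R<W$ and $\beta\lambda+s<R-1<W$. So there are exactly $\beta$ basic coins, and their offsets sum to $\beta\lambda+s$.

The offsets $R-1$ and $R$ are too large to occur. If the offset $0$ or $1$ occurred, the offsets would sum to at most
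$$1+(\beta-1)(\lambda+a_*)=\beta\lambda-a_*,$$
which is too small. So only the coins $W+\lambda+a_i$ occur; in particular, there were no double coins.

The representations are therefore the solutions $x\in\mathbb N^{p+1}$ of $\sum_{i\ge0}x_i=\beta$ and $\sum_{i\ge1}a_ix_i=s$. Each solution of the second equation has $\sum_{i\ge1}x_i\le s\le\beta$, and so determines a unique $x_0\ge0$. This proves Claim 3.

**The final coins.** Put
$$D=E-1-\beta(W+\lambda)-\beta>0,$$
$$c=(2b,\ 2E+1,\ 2E+1+2D),\qquad K=4E-1-2(\beta-\alpha).$$
The coins $2W$, $2W+2$ and $2E+1$ show that $\gcd(c)=1$. Also $K\ge2E$.

By Claim 2, every even integer at least $2E$, and every odd integer at least $4E+1$, has at least $h$ representations by $c$. The remaining integers that are at least $K$ are
$$4E-1-2i\qquad(0\le i\le\beta-\alpha).$$
Each of these is odd and less than $2(2E+1)$, so each of its representations uses exactly one odd coin. By Claims 1 and 3,
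$$\nu_c(4E-1-2i)=\nu_b(E-1-i)+\nu_b(E-1-i-D)=0+\nu_a(\beta-i).$$
The lemma follows. ∎

### Hardness

For part 2 we use the following theorem of Nguyen and Pak [NP2, Theorem 1.3]. *Given a rational polytope $P\subset\mathbb R^6$ with at most $60$ vertices and a positive integer $M$, it is NP-hard to minimize $|(P+ye_1/M)\cap\mathbb Z^6|$ over $y\in\mathbb Z$.* Here $e_1$ is the first unit vector.

This count has period $M$ in $y$. For $0\le y<M$, it equals $\mu(y)$ for the polytope
$$Q=\{(y,z):0\le y\le M-1,\ z-ye_1/M\in P\}.$$
This polytope has a description with a bounded number of inequalities, computable in polynomial time. Lemmas 10 and 11 therefore reduce the question whether the minimum is less than $h$ to the computation of $F_h(c)$, for a vector $c$ with a bounded number of coins. Binary search on $h$ finds the minimum. This proves part 2.

For part 3, compose Proposition 9 with Lemmas 10 and 11, taking $h=1$. This is a polynomial-time reduction from $r$-SUM to the question whether $F_1(c)\ge K$, with $O(r)$ coins. ∎

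## References

- **[ADL]** I. Aliev, J. A. De Loera, Q. Louveaux, Parametric polyhedra with at least $k$ lattice points: their semigroup structure and the $k$-Frobenius problem, in *Recent Trends in Combinatorics*, Springer, 2016; arXiv:1409.5259.
- **[ALW]** A. Abboud, K. Lewi, R. Williams, Losing weight by gaining edges, *Proc. ESA* (2014).
- **[B94]** A. Barvinok, A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed, *Math. Oper. Res.* 19 (1994).
- **[B08]** A. Barvinok, *Integer Points in Polyhedra*, EMS, 2008.
- **[Be]** D. E. Bell, A theorem concerning the integer lattice, *Stud. Appl. Math.* 56 (1977).
- **[BP]** A. Barvinok, J. Pommersheim, An algorithmic theory of lattice points in polyhedra, in *New Perspectives in Algebraic Combinatorics*, Cambridge Univ. Press, 1999.
- **[BW]** A. Barvinok, K. Woods, Short rational generating functions for lattice point problems, *J. Amer. Math. Soc.* 16 (2003).
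- **[CHKM]** W. Cook, M. Hartmann, R. Kannan, C. McDiarmid, On integer points in polyhedra, *Combinatorica* 12 (1992).
- **[Do]** J.-P. Doignon, Convexity in cristallographical lattices, *J. Geom.* 3 (1973).
- **[EH]** F. Eisenbrand, N. Hähnle, Minimizing the number of lattice points in a translated polygon, *Proc. SODA* (2013).
- **[ES]** F. Eisenbrand, G. Shmonin, Parametric integer programming in fixed dimension, *Math. Oper. Res.* 33 (2008).
- **[FHRV]** M. Fellows, D. Hermelin, F. Rosamond, S. Vialette, On the parameterized complexity of multiple-interval graph problems, *Theoret. Comput. Sci.* 410 (2009).
- **[Gr]** J. E. Graver, On the foundations of linear and integer linear programming I, *Math. Programming* 9 (1975).
- **[HL]** A. C. Hayes, D. G. Larman, The vertices of the knapsack polytope, *Discrete Appl. Math.* 6 (1983).
- **[K87]** R. Kannan, Minkowski's convex body theorem and integer programming, *Math. Oper. Res.* 12 (1987).
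- **[K92]** R. Kannan, Lattice translates of a polytope and the Frobenius problem, *Combinatorica* 12 (1992).
- **[KB]** R. Kannan, A. Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, *SIAM J. Comput.* 8 (1979).
- **[Ma]** S. Matsubara, The computational complexity of the Frobenius problem, arXiv:1602.05657.
- **[Mo]** H. Molter, Running-time lower bounds under FPT ≠ W[1], arXiv:2611.26080.
- **[NP1]** D. Nguyen, I. Pak, Enumerating projections of integer points in unbounded polyhedra, *SIAM J. Discrete Math.* 32 (2018); arXiv:1612.08030.
- **[NP2]** D. Nguyen, I. Pak, On the number of integer points in translated and expanded polyhedra, *Discrete Comput. Geom.* 65 (2021); arXiv:1805.03685.
- **[NP3]** D. Nguyen, I. Pak, Short Presburger arithmetic is hard, arXiv:1708.08179.
- **[NP4]** D. Nguyen, I. Pak, The computational complexity of integer programming with alternations, arXiv:1702.08662.
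- **[PP]** I. Pak, G. Panova, On the complexity of computing Kronecker coefficients, *Comput. Complexity* 26 (2017).
- **[RA]** J. L. Ramírez Alfonsín, Complexity of the Frobenius problem, *Combinatorica* 16 (1996).
- **[Ro]** T. Rothvoss, A note on the $\Sigma_2^P$-completeness of the Frobenius number, arXiv:2608.30036.
- **[Sc]** H. E. Scarf, An observation on the structure of production sets with indivisibilities, *Proc. Natl. Acad. Sci. USA* 74 (1977).
- **[SH]** R. E. Stearns, H. B. Hunt III, Power indices and easier hard problems, *Math. Systems Theory* 23 (1990).
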